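\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\emp}{\varepsilon}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\AP}{\mathbf{A}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\dsd}{\,{\ast\ast}\,}
\newcommand{\GJ}{\mathcal{J}}
\newcommand{\GR}{\mathcal{R}}
\newcommand{\GL}{\mathcal{L}}
\newcommand{\GH}{\mathcal{H}}

\title{Envelopes, Green's relations, and aperiodic pointlikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
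We prove Henckell's aperiodic pointlike theorem by a single induction along the $\GJ$-order, with no decomposition of semigroups and no change of alphabet. The argument also shows that the aperiodic pointlikes of a finite semigroup $S$ are witnessed by $3\cdot 2^{|S|}-1$ levels of two-sided semidirect products of semilattices. In the bounds of Place and Zeitoun and of van Gool and Steinberg, the exponent is quadratic in $|S|$.
\end{abstract}

\maketitle

\section*{Introduction}
Sch\"utzenberger's theorem~\cite{Sch65} identifies the star-free languages with those recognized by finite aperiodic semigroups. To decide whether two regular languages can be \emph{separated} by a star-free one, it suffices to know the aperiodic pointlike subsets of a semigroup $S$ recognizing both~\cite{Alm99}. Henckell~\cite{Hen88} showed that these are the sets obtained from singletons by taking products, subsets, and unions of cyclic groups of sets.

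Earlier proofs follow two routes. Henckell, and later Henckell, Rhodes and Steinberg~\cite{HRS10}, construct a semigroup acting on chains of subsets of $S$, and most of their effort goes into showing that it is aperiodic. Place and Zeitoun~\cite{PZ16} instead adapt a double induction of Wilke~\cite{Wil99}, which splits the alphabet and recodes blocks of letters as new letters; see also~\cite{CGM22}. The shortest earlier proof that we know is the algebraic version of this induction due to van Gool and Steinberg~\cite{GS19}. It assembles three inductively constructed semigroups by a merge decomposition, and it uses $(|A|-1)2^{\binom{|S|}{2}}+2^{|S|}-1$ levels of two-sided semidirect products of semilattices, where $A$ generates $S$. (The same paper reproves the two-sided Krohn-Rhodes theorem, of which we recover only the aperiodic case.)

In this paper we build no semigroup for the occasion. We take the standard congruences $\sim_k$ of quantifier depth $k$, recalled in Section~\ref{sec:prelim}, and show that for large $k$ the image of each class lies in one of Henckell's sets. We call such a set an \emph{envelope}. The existence proof, in Section~\ref{sec:env}, is modelled on Sch\"utzenberger's original argument~\cite{Sch65} (see also~\cite{Col11}): unless some factor of a product falls in the $\GJ$-order, the two ends of the product determine its $\GH$-class. In Section~\ref{sec:pl} we combine this with Henckell's observation that an $\GH$-class of sets may be replaced by its union, and the theorem follows.

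The new point is that Sch\"utzenberger's argument still works when the values of a homomorphism are replaced by arbitrarily chosen envelopes. Equivalent words may be factorized in unrelated ways, as long as the factorizations agree at both ends. Thus no aperiodic device has to compute the factorizations, and this is what removes the recoding, the merging and the separate cyclic and group cases from the induction. Each step down the $\GJ$-order costs three levels, which gives the bound $3\cdot2^{|S|}-1$.

\section{Preliminaries}\label{sec:prelim}
Our reference for finite semigroups is~\cite{RS09}; `variety' means pseudovariety. We write $\AP$ and $\SL$ for the varieties of aperiodic semigroups and of semilattices, $s^\omega$ for the idempotent power of $s$, and $S^I$ for $S$ with a new identity $I$. The variety $\V\dsd\W$ is generated by the two-sided semidirect products $N\bowtie M$ with $N\in\V$ and $M\in\W$, in which $(x,m)(x',m')=(xm'+mx',mm')$.

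Put $\SL^1:=\SL$ and $\SL^{k+1}:=\SL\dsd\SL^k$. This increasing chain is contained in $\AP$. Indeed, the first coordinate of $(x,m)^j$ is $\sum_{a+b=j-1}m^axm^b$. For aperiodic $M$ the set of summands is eventually independent of $j$, and in a semilattice this set determines the sum.

\subsubsection*{Green's relations}
In a monoid, $\GR$ is a left congruence and $\GL$ is a right congruence. Finite monoids are stable: $xy\mathrel{\GJ}x$ implies $xy\mathrel{\GR}x$, and $xy\mathrel{\GJ}y$ implies $xy\mathrel{\GL}y$~\cite[App.~A]{RS09}. The \emph{depth} of an element $x$ of a finite monoid is the largest $d$ for which there is a chain $1=y_0>_{\GJ}y_1>_{\GJ}\dots>_{\GJ}y_d=x$.

\begin{fact}\label{fac:ends}
Let $y=x_1z_1x_2\cdots z_{m-1}x_m$ in a finite monoid. If every $x_i$ has depth $\geq d$ and every $x_iz_ix_{i+1}$ has depth $\leq d$, then $x_1\mathrel{\GR}y\mathrel{\GL}x_m$.
\end{fact}
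\begin{proof}
The element $x_iz_ix_{i+1}$ is $\GJ$-below $x_i$, and by the assumption on depths it is not strictly below. By stability, $x_iz_ix_{i+1}\mathrel{\GR}x_i$. Multiplying on the left gives $x_1z_1\cdots x_{i+1}\mathrel{\GR}x_1z_1\cdots x_i$ for all $i<m$, so $y\mathrel{\GR}x_1$. Dually, $y\mathrel{\GL}x_m$.
\end{proof}

\subsubsection*{Congruences on words}
Let $A$ be a finite alphabet. We define equivalences $\sim_k$ on $A^*$, with classes $[w]_k$. All words are $\sim_0$-equivalent, and $v\sim_{k+1}w$ means $\theta_k(v)=\theta_k(w)$, where
\[\theta_k(w):=\{([x]_k,a,[y]_k) : w=xay,\ a\in A,\ x,y\in A^*\}.\]
These are the familiar equivalences of first-order logic with quantifier depth $k$, and the next fact is standard (cf.~\cite{Str94}). No logic is needed for its proof.

\begin{fact}\label{fac:sim}
Let $k\geq0$.
\begin{enumerate}
\item The relation $\sim_{k+1}$ is a congruence refining $\sim_k$, and $A^*/{\sim_{k+1}}\in\SL^{k+1}$.
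\item A word of length less than $k$ is alone in its $\sim_k$-class.
\item If $v\sim_{k+3}w_1\cdots w_p$ with $1\leq p\leq8$, then $v=v_1\cdots v_p$ with $v_i\sim_kw_i$ for all $i$.
\end{enumerate}
\end{fact}
\begin{proof}
(1) Inductively, $M:=A^*/{\sim_k}$ is a finite monoid. Let $N$ be the semilattice of subsets of $M\times A\times M$ under union, with $M$ acting on the left through the first coordinate and on the right through the third. Since $\theta_k(uv)=\theta_k(u)[v]_k\cup[u]_k\theta_k(v)$, the map $w\mapsto(\theta_k(w),[w]_k)$ is a homomorphism to $N\bowtie M$. This semigroup lies in $\SL^{k+1}$; for $k=0$ it is just $N$. The set $\theta_k(w)$ determines $[w]_k$: it is empty only for $w=\emp$, and otherwise we can multiply out any of its triples. So $\sim_{k+1}$ is the kernel of the homomorphism, and it refines $\sim_k$.

(2) We use induction on $k$. Let $|w|\leq k$ and $v\sim_{k+1}w$. If $w=\emp$, then $\theta_k(v)=\emptyset$ and $v=\emp$. If $w=ay$, then $v=x'ay'$ with $x'\sim_k\emp$ and $y'\sim_ky$, so $v=w$ by induction.

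(3) If $v\sim_{j+1}xy$, then $v=x'y'$ with $x'\sim_jx$ and $y'\sim_jy$. For $y=\emp$ this is clear, and otherwise we use the triple of $\theta_j(xy)$ at the first letter of $y$. Now halve the list $w_1,\dots,w_p$ at most three times.
\end{proof}

\section{Envelopes}\label{sec:env}
In this section we are given:
\begin{itemize}
\item a homomorphism $\phi\colon A^+\to S$, with $A$ and $S$ finite, extended by $\phi(\emp):=I$;
\item a subsemigroup $Q$ of the power semigroup $2^S$ that contains all singletons.
\end{itemize}
Green's relations and depths are taken in the submonoid $P:=Q\cup\{\{I\}\}$ of $2^{S^I}$. Its only element of depth $0$ is $\{I\}$, and we let $h$ be the largest depth that occurs. We assume that
\begin{equation}\label{eq:H}
\text{the union of each $\GH$-class of $P$ is contained in a member of $P$.}\tag{H}
\end{equation}

A set $X\in P$ is a \emph{$k$-envelope} of $w\in A^*$ if $\phi(v)\in X$ for every $v\sim_kw$. A word may have several $k$-envelopes or none, and $\sim_k$-equivalent words have the same ones. Fact~\ref{fac:sim}(3) gives a product rule:
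\begin{equation}\label{eq:prod}
\text{if $X,Y,Z$ are $k$-envelopes of $x,y,z$, then $XYZ$ is a $(k+3)$-envelope of $xyz$.}\tag{P}
\end{equation}

\begin{proposition}\label{prop:env}
Let $d\geq0$. If no factor of a word $w$ has a $(3d+2)$-envelope of depth $>d$, then $w$ has a $(3d+2)$-envelope. In particular, every word has a $(3h+2)$-envelope.
\end{proposition}
\begin{proof}
We argue by induction on $d$. By Fact~\ref{fac:sim}(2), each letter $a$ has the $2$-envelope $\{\phi(a)\}$, of positive depth. So for $d=0$ the word $w$ is empty, and it has the $2$-envelope $\{I\}$.

Let $d\geq1$ and $k:=3d-1$. Call a word \emph{deep} if it has a $k$-envelope of depth $\geq d$. Deep words are non-empty, since the only member of $P$ containing $I$ is $\{I\}$. Every word can be written as
\begin{equation}\label{eq:fact}
r_0u_1r_1\cdots u_mr_m,\quad\text{where $m\geq0$, each $u_i$ is deep, and each $r_i$ has a $k$-envelope.}\tag{F}
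\end{equation}
Indeed, choose as many non-overlapping deep factors $u_i$ as possible. Then no $r_i$ has a deep factor, so the induction hypothesis applies to each $r_i$.

Suppose that no factor of $w$ has a $(k+3)$-envelope of depth $>d$, and factorize $w$ as in~\eqref{eq:fact}. If $m=0$ we are done, and if $m=1$ we apply~\eqref{eq:prod}. Otherwise
\[w=r\,u\,t\,u'\,r',\]
where $r,r'$ have $k$-envelopes $Z,Z'$, and $u,u'$ have $k$-envelopes $X,X'$ of depth $\geq d$. Put
\[H:=\{Y\in P : X\mathrel{\GR}Y\mathrel{\GL}X'\}.\]

Let $v\sim_{k+3}w$. By Fact~\ref{fac:sim}(3), $v$ is a product of five words that are $\sim_k$-equivalent to $r,u,t,u',r'$, respectively. Factorizing the middle one as in~\eqref{eq:fact}, we obtain
\[v=r_0u_1r_1\cdots u_\ell r_\ell\qquad(\ell\geq2),\]
where $r_i$ has a $k$-envelope $Z_i$, $u_i$ has a $k$-envelope $X_i$ of depth $\geq d$, and
\[(Z_0,X_1,X_\ell,Z_\ell)=(Z,X,X',Z').\]
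For $1\leq i<\ell$, write $v=x\,u_i\,r_i\,u_{i+1}\,y$ and use Fact~\ref{fac:sim}(3) to carry these five factors back to $w$. By~\eqref{eq:prod}, the set $X_iZ_iX_{i+1}$ is then a $(k+3)$-envelope of a factor of $w$, so its depth is at most $d$. Hence $Y:=X_1Z_1X_2\cdots Z_{\ell-1}X_\ell$ belongs to $H$, by Fact~\ref{fac:ends}, and
\[\phi(v)\in ZYZ'\subseteq Z\Bigl(\bigcup H\Bigr)Z'.\]
The last set does not depend on $v$. The case $v=w$ shows that $H$ is non-empty, and thus an $\GH$-class. By~\eqref{eq:H}, some $W\in P$ contains $\bigcup H$, and $ZWZ'$ is a $(k+3)$-envelope of $w$.
\end{proof}

For example, if $S$ is aperiodic, then its $\GH$-classes are trivial and we may take for $Q$ the singletons. When $\phi$ is onto, the proposition then gives $S\in\SL^{3h+2}$, which is the aperiodic case of the two-sided Krohn-Rhodes theorem.

\section{Henckell's theorem}\label{sec:pl}
Let $S$ be a finite semigroup. A relational morphism $\rho$ from $S$ to $T$ amounts to a family of subsets $\rho^{-1}(t)$, $t\in T$, that cover $S$ and satisfy $\rho^{-1}(t)\rho^{-1}(t')\subseteq\rho^{-1}(tt')$. We call these subsets its \emph{fibres}. The set $\PL_\V(S)$ of \emph{$\V$-pointlikes} consists of the subsets of $S$ that are contained in a fibre of every relational morphism from $S$ to a member of $\V$.

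For $X\subseteq S^I$, put $X^{\omega+\ast}:=\bigcup_{j\geq0}X^\omega X^j$. The \emph{saturation} of the singletons, denoted $\Sat(S)$, is the least subsemigroup of $2^S$ that contains the singletons and is closed under subsets and under $X\mapsto X^{\omega+\ast}$. We first recall the easy half of Henckell's theorem.

\begin{fact}\label{fac:easy}
$\Sat(S)\subseteq\PL_\AP(S)$.
\end{fact}
\begin{proof}
Let $\rho$ be a relational morphism from $S$ to $T\in\AP$. The subsets of its fibres include the singletons and are closed under products and subsets. Suppose $X\subseteq\rho^{-1}(t)$. Each $X^\omega X^j$ equals $X^i$ for arbitrarily large $i$, and $t^i=t^\omega$ for all large $i$. Hence $X^{\omega+\ast}\subseteq\rho^{-1}(t^\omega)$.
\end{proof}

From now on $Q:=\Sat(S)\setminus\{\emptyset\}$, and $P$ and $h$ are as in Section~\ref{sec:env}. Thus $h$ is the number of elements in a longest strict $\GJ$-chain of $Q$, and $h\leq2^{|S|}-1$. The next lemma goes back to~\cite{Hen88}; see also~\cite{HRS10}. The product in its proof is a variant of the one used for subgroups in~\cite[Lem.~4.2]{GS19}.

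\begin{lemma}\label{lem:H}
The monoid $P$ satisfies~\eqref{eq:H}.
\end{lemma}
\begin{proof}
Let $H$ be the $\GH$-class of $X$, and write $H=\{XY_1,\dots,XY_p\}$ with $Y_i\in P$. As $XY_i\mathrel{\GL}X$, there is $V_i\in P$ with $X=V_iXY_i$. Iterating gives $X=V_i^\omega XY_i^\omega$, so $XY_i^\omega=X$. Every member of $H$ is a left multiple of $X$, and is therefore also fixed by right multiplication by every $Y_i^\omega$. Consequently, for each $i$,
\[XY_i=XY_1^\omega\cdots Y_{i-1}^\omega\,(Y_i^\omega Y_i)\,Y_{i+1}^\omega\cdots Y_p^\omega\subseteq XY_1^{\omega+\ast}\cdots Y_p^{\omega+\ast}\in P.\qedhere\]
\end{proof}

\begin{theorem}[cf.~\cite{Hen88,HRS10,PZ16,GS19}]\label{thm:main}
For every finite semigroup $S$,
\[\PL_\AP(S)=\Sat(S)=\PL_{\SL^k}(S)\]
whenever $k\geq3h+2$, and in particular whenever $k\geq3\cdot2^{|S|}-1$.
\end{theorem}
\begin{proof}
By Fact~\ref{fac:easy} and $\SL^k\subseteq\AP$, we have $\Sat(S)\subseteq\PL_\AP(S)\subseteq\PL_{\SL^k}(S)$. Choose a surjective homomorphism $\phi\colon A^+\to S$ with $A$ finite. By Lemma~\ref{lem:H} and Proposition~\ref{prop:env}, every word has a $k$-envelope. Hence all the sets $\phi([w]_k)\cap S$ belong to $\Sat(S)$. They are the fibres of a relational morphism from $S$ to $A^*/{\sim_k}\in\SL^k$, so $\PL_{\SL^k}(S)\subseteq\Sat(S)$.
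\end{proof}

\subsubsection*{Comparison of bounds}
Our bound $3\cdot2^{|S|}-1$ is below that of~\cite[Thm.~4.3]{GS19} unless $S$ is cyclic or has at most three elements. We check these cases by hand, so as to recover that theorem in full.\footnote{In the 2017 arXiv version of~\cite{GS19}, the statement has $2^{|A|}$ where the proof gives $2^{|S|}$. This is a misprint: for $|A|=1$ it would give $k=1$, which fails for the two-element null semigroup. For $|A|\geq2$, the proof below covers the printed value as well.}

\begin{corollary}\label{cor:GS}
If $A$ generates $S$ and $k=(|A|-1)2^{\binom{|S|}{2}}+2^{|S|}-1$, then $\PL_\AP(S)=\PL_{\SL^k}(S)$.
\end{corollary}
\begin{proof}
Put $n:=|S|$. By the proof of Theorem~\ref{thm:main}, it suffices that every word have a $k$-envelope, for some surjective $\phi$. If $S$ is generated by one element $s$, use a one-letter alphabet. By Fact~\ref{fac:sim}(2), a $\sim_n$-class is a singleton or consists of words of length at least $n$, and such words are mapped into $\{s\}^{\omega+\ast}$. So every word has an $n$-envelope, and $n\leq k$.

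Suppose that $S$ is not cyclic. Then $n\geq|A|\geq2$ and $k\geq2^{\binom n2}+3$.

If $n\geq4$, then $\binom n2\geq n+2$, so $3h+2<2^{n+2}\leq k$.

If $n=3$, then $k\geq11$, and it is enough to show $h\leq3$. For aperiodic $S$ this holds because $Q$ consists of the singletons. Otherwise $S$ has exactly one non-trivial subgroup $G$, and $|G|=2$. Each set $sG$ or $Gs$ is a $G$-orbit, so it either equals $G$ or is the singleton $S\setminus G$. Thus $Q$ consists of $G$ and three singletons, two of which are $\GJ$-equivalent, and again $h\leq3$.

If $n=2$, then both elements are idempotent, so $S$ is a semilattice or a left or right zero semigroup. Then $\phi(w)$ is determined by the set of letters, the first letter or the last letter of $w$. All three can be read from $\theta_1(w)$, so every word has a $2$-envelope.
\end{proof}

\end{document}
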